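\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\bz}{{\boldsymbol{z}}}
\newcommand{\bone}{{\boldsymbol{1}}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ol}{\overline}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{An elementary existence proof for bivariate tight wavelet frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charina, Putinar, Scheiderer and St\"ockler showed that every bivariate
refinement mask with the sub-QMF property can be completed to a solution of the
Unitary Extension Principle. Their argument rests on Scheiderer's theorem about
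sums of squares on compact real surfaces. We give a short, self-contained proof,
for complex masks and arbitrary dilation matrices. In particular, we prove
directly that nonnegative trigonometric polynomials in two variables are sums of
hermitian squares. Once repeated factors are removed, such a polynomial is shown
to equal $|g|^2+|r|^2e$, where $r$ is univariate and $e$ is strictly positive.
The tools are a local pairing of roots, Hermite interpolation, a geometric sum
and the Fej\'er kernel.
\end{abstract}

\noindent{\bf Mathematics Subject Classification 2020:} 42C40, 42A05, 14P99, 65T60.

\section{Introduction}

The Unitary Extension Principle (UEP) of Ron and Shen \cite{RS}, see also
\cite{DHRS}, turns the construction of compactly supported tight wavelet frames
into a completion problem for a trigonometric polynomial $p$, the mask. A
completion can exist only if a certain trigonometric polynomial $f$ formed from
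$p$ is nonnegative. This is the sub-QMF condition. Lai and St\"ockler \cite{LS}
constructed a completion from a sum of squares representation of $f$. The main
theorem of Charina, Putinar, Scheiderer and St\"ockler \cite[Theorem 4.1]{CPSS}
says that in two variables the sub-QMF condition alone is enough. The same paper
shows that this fails in three variables.

The difficulty of the bivariate theorem lies in the fact that nonnegative
trigonometric polynomials on $\T^2$ are sums of squares. In \cite{CPSS} this is
quoted from Scheiderer \cite[Corollary 3.4]{S06}, who combines an archimedean
local-global principle with his results on two-dimensional regular local rings
\cite{S01}. Pure states give a later approach to the archimedean part
\cite{BSS}. An operator theoretic proof was proposed by Dritschel \cite{D25},
but Dritschel, Klep, McCullough and Vol\v{c}i\v{c} \cite{DKMV} recently found a
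gap in it. Their replacement, which covers matrix polynomials, uses sums of
squares in discrete valuation rings, Witt's extension theorem, the projectivity
of reflexive modules on a regular surface and a matrix Positivstellensatz.

The closest predecessors of our argument are Marshall's proof of the strip
theorem \cite{Ma} and its adaptation to the cylinder by Scheiderer and Wenzel
\cite{SW}. We owe to Marshall the plan of reducing to finitely many zeros,
subtracting a minorant with separated variables, and factoring what is left with
locally analytic coefficients. What we change is the passage from local to
global. In \cite{Ma,SW} one decomposes near every point of the base, glues the
results, applies a refined Weierstrass theorem, estimates each coefficient of
the error, and absorbs the error by a special identity and the univariate
theory. None of these steps is needed here. We use finitely many Taylor
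coefficients at finitely many points to write down a \emph{single} square. The
identity \eqref{eq:geom} below then leaves a strictly positive remainder. In
addition, the minorant comes from a B\'ezout identity instead of the
\L ojasiewicz inequality used in \cite{SW}, and the local factorization is
proved by following a root around a circle. As a result, no theorem on sums of
squares is quoted, not even the Fej\'er--Riesz theorem. We treat only scalar
polynomials on the torus, which is the case that the frame problem requires.

Section \ref{sec:background} fixes the notation. In section \ref{sec:sos} we
prove the sums of squares theorem from three short lemmas. In section
\ref{sec:frames} we deduce the existence of tight wavelet frames, Theorem
\ref{th:main}, and look at the piecewise linear box spline as an example.

\section{Background and Notation}\label{sec:background}

\subsection{Trigonometric polynomials}

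Let $\T$ be the unit circle and $A=\C[z^{\pm1},w^{\pm1}]$. We write $\bz=(z,w)$,
$\bone=(1,1)$ and $\bz^\alpha=z^{\alpha_1}w^{\alpha_2}$ for $\alpha\in\Z^2$. The
ring $A$ has unique factorization, and carries the involution $*$ given by
$u^*=\ol u$ on $\T^2$. A nonzero element of $A$ is nonzero on a dense subset of
$\T^2$. Inequalities between elements of $A$ are meant pointwise on $\T^2$, and
$|u|^2$ stands for $u^*u$. We call $f\in A$ a \emph{sum of hermitian squares}
(sos) if $f=\sum_j|h_j|^2$ with finitely many $h_j\in A$.

We recall a textbook property of algebraic functions. Let
$F=\sum_{k=-n}^nc_k(z)w^k\in A$ with $c_{\pm n}\ne0$. Then
\begin{itemize}
\item[(R)] outside a finite set of values of $z$, the function $F(z,\cdot)$ has
$2n$ roots in $\C\setminus\{0\}$, counted with multiplicity, and the distinct
roots are locally holomorphic functions of $z$ with constant multiplicities.
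\end{itemize}
To see this, split $w^nF/c_n$ into monic irreducible factors in $\C(z)[w]$.
Discard $z=0$, the zeros of $c_{\pm n}$, the poles of the coefficients of the
factors, and the zeros of the discriminant of the product of the distinct
factors. At all other points the implicit function theorem applies.

\subsection{Tight wavelet frames}

Let $M\in\Z^{2\times2}$ with $m=|\det M|\ne0$, and let
$G=2\pi M^{-T}\Z^2/2\pi\Z^2$. This group of order $m$ acts on $A$ by
$$
 u^\sigma(z,w)=u(e^{-i\sigma_1}z,\,e^{-i\sigma_2}w),\qquad \sigma\in G.
$$
The $G$-invariant elements are spanned by the $\bz^\alpha$ with
$\alpha\in M\Z^2$. For a mask $p\in A$ with $p(\bone)=1$, the UEP asks for
$q_1,\dots,q_N\in A$ such that
\begin{equation}\label{eq:UEP}
 p^{\sigma*}p^\tau+\sum_{j=1}^Nq_j^{\sigma*}q_j^\tau=\delta_{\sigma,\tau},
 \qquad\sigma,\tau\in G.
\end{equation}
If $M$ is expansive and $\phi\in L_2(\R^2)$ is the refinable function of $p$
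with $\widehat\phi(0)=1$, then \eqref{eq:UEP} ensures that the functions
$\psi_j$ with
$\widehat\psi_j(M^T\omega)=q_j(e^{-i\omega_1},e^{-i\omega_2})\widehat\phi(\omega)$
generate a tight wavelet frame of $L_2(\R^2)$, see \cite{DHRS,RS}. The sub-QMF
condition reads
\begin{equation}\label{eq:subQMF}
 1-\sum_{\sigma\in G}p^{\sigma*}p^\sigma\ge0.
\end{equation}

\section{Sums of squares}\label{sec:sos}

We first deal with strictly positive polynomials. Next we prove two lemmas about
the circles $\{\zeta\}\times\T$ on which a nonnegative polynomial has zeros. In
subsection \ref{subsec:global} they are used to reduce the general case to the
strictly positive one.

\subsection{Strictly positive polynomials}

The first lemma is well known. It is a special case of Schm\"udgen's theorem
\cite{Schm}, and the idea of undoing a Ces\`aro mean appears in \cite{D04}.

\begin{Lemma}\label{lem:strict}
If $u\in A$ and $u>0$ on $\T^2$, then $u$ is sos.
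\end{Lemma}

\begin{proof}
Write $u=\sum_\alpha a_\alpha\bz^\alpha$, and let $n$ exceed all
$|\alpha_1|,|\alpha_2|$ that occur. For
$D_n=n^{-1}\sum_{0\le\beta_1,\beta_2<n}\bz^\beta$ we have
$$
 |D_n|^2=\sum_{|\beta_1|,|\beta_2|<n}\kappa_n(\beta)\bz^\beta,\qquad
 \kappa_n(\beta)=\Bigl(1-\frac{|\beta_1|}n\Bigr)\Bigl(1-\frac{|\beta_2|}n\Bigr).
$$
The real-valued polynomials
$u_n=\sum_\alpha\kappa_n(\alpha)^{-1}a_\alpha\bz^\alpha$ tend to $u$ uniformly
on $\T^2$, so $u_n>0$ for some $n$. Let $\xi,\eta$ run through the $2n$-th roots
of unity. Then
$$
 u(z,w)=\frac1{4n^2}\sum_{\xi,\eta}u_n(\xi,\eta)\,|D_n(z/\xi,w/\eta)|^2,
$$
because $\xi^{\alpha_1-\beta_1}\eta^{\alpha_2-\beta_2}$ has mean
$\delta_{\alpha,\beta}$ when $|\alpha_i-\beta_i|<2n$ for $i=1,2$.
\end{proof}

\subsection{A minorant and a local factorization}

We call $f\in A\setminus\{0\}$ \emph{squarefree} if it has no repeated
irreducible factor.

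\begin{Lemma}\label{lem:minorant}
Let $f\in A$ be squarefree and nonnegative. Then there is a nonzero $r\in\C[z]$,
with all its roots on $\T$, such that $|r|^2\le1$ and $2|r|^2\le f$. Moreover,
$f$ has only finitely many zeros on $\T^2$.
\end{Lemma}

\begin{proof}
By Gauss's lemma, $f$ is still squarefree in the principal ideal domain
$\C(z)[w^{\pm1}]$, and so it is coprime there to $\partial_wf$. Clearing
denominators in a B\'ezout identity gives
$$
 af+b\,\partial_wf=R,\qquad a,b\in A,\quad 0\ne R\in\C[z].
$$
Put $\varphi(\theta)=f(z,e^{i\theta})$ for $z\in\T$. By Taylor's formula,
$0\le\varphi(\theta)+s\varphi'(\theta)+Cs^2$ for all $s\in\R$, with $C>0$
independent of $z$ and $\theta$. This gives Glaeser's inequality
$|\partial_wf|^2\le4Cf$, cf.\ \cite{Gl}. As $a$, $b$ and $f$ are bounded on
$\T^2$, we get $|R|^2\le C'f$ for some constant $C'$. The linear factors of $R$
with roots off $\T$ are bounded away from zero on $\T$. Deleting them and
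multiplying by a small positive constant, we obtain $r$.

The zeros of $f$ on $\T^2$ lie on the finitely many circles $\{\zeta\}\times\T$
with $r(\zeta)=0$. If one of these contained infinitely many zeros, $f$ would
vanish on all of it. So would $\partial_zf$, since zeros of $f$ are minima. Then
$(z-\zeta)^2$ would divide $f$, which is excluded.
\end{proof}

The next lemma is a trigonometric counterpart of \cite[Lemma 4.3]{Ma}. The
underlying idea of pairing conjugate branches is classical, cf.\ \cite{BR}.

\begin{Lemma}\label{lem:local}
Let $F\in A$ be nonnegative with finitely many zeros on $\T^2$, and let
$\zeta\in\T$. There is a polynomial $g$ in $w$, with coefficients holomorphic in
$z$ near $\zeta$, such that $F(z,w)=|g(z,w)|^2$ for all $w\in\T$ and all
$z\in\T$ near $\zeta$.
\end{Lemma}

\begin{proof}
We use the local coordinate $t$ given by $z=\zeta e^{it}$ and write $F(t,w)$.
Fix $w_0\in\T$ with $F(0,w_0)>0$. Choose a disc $D$ centered at $0$ so small
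that $F(t,w_0)$ has a holomorphic square root on $D$, that $D'=D\setminus\{0\}$
avoids the exceptional set in (R), and that
\begin{equation}\label{eq:noroot}
 F(t,w)\ne0\qquad\hbox{for } t\in D'\cap\R,\ w\in\T.
\end{equation}
Then
$$
 X=\{(t,\lambda)\ :\ t\in D',\ \lambda\in\C\setminus\{0\},\ F(t,\lambda)=0\}
$$
is a finite unbranched covering of $D'$. Since $F=F^*$, the involution
$\iota(t,\lambda)=(\ol t,1/\ol\lambda)$ maps $X$ to itself and preserves the
multiplicities of the roots.

We claim that $\iota(Y)\ne Y$ for every connected component $Y$ of $X$. Lift a
small circle to a path $(\varepsilon e^{i\theta},\lambda(\theta))$,
$\theta\in\R$, in $Y$. The circle generates the fundamental group of $D'$, so
all its lifts to $Y$ are given by the functions $\lambda(\theta+2\pi k)$,
$k\in\Z$. If $\iota(Y)=Y$, then $1/\ol{\lambda(-\theta)}$ also gives such a
lift. Hence, for some $k$,
$$
 \lambda(\theta+2\pi k)\,\ol{\lambda(-\theta)}=1,\qquad\theta\in\R.
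$$
Taking $\theta=-\pi k$ we find $|\lambda(\pi k)|=1$. This root lies over
$t=\pm\varepsilon$, contrary to \eqref{eq:noroot}.

Thus $\iota$ exchanges the components in pairs. Select one from each pair, call
their union $X_1$, and set
$$
 g(t,w)=\sqrt{F(t,w_0)}\prod_{\lambda:\,(t,\lambda)\in X_1}
 \frac{w-\lambda}{w_0-\lambda},\qquad t\in D',
$$
where roots are repeated according to multiplicity. The coefficients of $g$ are
holomorphic on $D'$. They are bounded as $t\to0$, because each factor equals
$1+(w-w_0)/(w_0-\lambda)$ and $F(0,w_0)\ne0$ keeps the roots away from $w_0$.
Therefore they extend holomorphically to $D$.

Finally, let $t\in D'\cap\R$ and $w\in\T$. As $F=|F|$ on $\T^2$, we have
$$
 \frac{F(t,w)}{F(t,w_0)}=\prod_{\lambda:\,(t,\lambda)\in X}
 \frac{|w-\lambda|}{|w_0-\lambda|}.
$$
The roots $\lambda$ and $1/\ol\lambda$ contribute equal factors, since
$|v-1/\ol\lambda|=|v-\lambda|/|\lambda|$ for $v\in\T$. Exactly one of the two
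belongs to $X_1$. So $F(t,w)=|g(t,w)|^2$, and by continuity this also holds at
$t=0$.
\end{proof}

\subsection{Nonnegative polynomials}\label{subsec:global}

We can now prove the torus case of Scheiderer's theorem \cite{S06}. Multipliers
of the form $(1-\rho)^{2k}$, which appear in the last step, are a familiar
device in representations of strictly positive polynomials, see e.g.\
\cite{Schw}.

\begin{Theorem}\label{th:sos}
Every $f\in A$ with $f\ge0$ on $\T^2$ is sos.
\end{Theorem}

\begin{proof}
\emph{Step 1: repeated factors.} Let $f\ne0$, and suppose that $q^2$ divides $f$
for an irreducible $q$. Then $q^*$ divides $f^*=f$. Whether or not $q^*$ is
associated to $q$, it follows that $f=|q|^2f_1$ with $f_1\in A$, and $f_1\ge0$
by continuity. By induction on the number of irreducible factors, we may assume
that $f$ is squarefree.

\emph{Step 2: interpolation.} Take $r=c\prod_j(z-\zeta_j)^{n_j}$ from Lemma
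\ref{lem:minorant}, with distinct $\zeta_j\in\T$, and put $\rho=|r|^2$. Since
$f-\rho\ge f/2$, Lemma \ref{lem:local} applies to $F=f-\rho$ and gives a local
factor $g_j$ at each $\zeta_j$. Apply Hermite interpolation to the coefficient
of each power of $w$. This yields one polynomial $g\in\C[z,w]$ with
$g-g_j=O(|z-\zeta_j|^{2n_j+1})$ for all $j$. On $\T^2$ we then have
$$
 f-\rho-|g|^2=|g_j|^2-|g|^2=O(|z-\zeta_j|^{2n_j+1}),\qquad z\to\zeta_j.
$$
Hence the Laurent polynomial on the left is divisible by
$\prod_j(z-\zeta_j)^{2n_j+1}$. On the other hand, $\rho$ is a unit of $A$ times
$\prod_j(z-\zeta_j)^{2n_j}$, because $(z-\zeta_j)^*=-(z-\zeta_j)/(\zeta_jz)$.
Therefore
\begin{equation}\label{eq:start}
 f=|g|^2+\rho\,e_0,\qquad e_0\in A,\quad e_0=1\ \hbox{ wherever }\ \rho=0.
\end{equation}
The polynomial $e_0$ is real on $\T^2$, since $f$, $|g|^2$ and $\rho$ are.

\emph{Step 3: a geometric sum.} For $k\in\N$, \eqref{eq:start} gives
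\begin{equation}\label{eq:geom}
 f=\bigl|(1-\rho)^kg\bigr|^2+\rho\,e_k,\qquad
 e_k:=e_0+|g|^2\sum_{\ell=0}^{2k-1}(1-\rho)^\ell.
\end{equation}
As $0\le\rho\le1$, the open sets $U_k=\{\bz\in\T^2:e_k(\bz)>0\}$ increase with
$k$. A point where $\rho=0$ lies in all of them, by \eqref{eq:start}. At a point
where $\rho>0$ we have $e_k\to f/\rho\ge2$. So the $U_k$ cover $\T^2$, and by
compactness $U_k=\T^2$ for some $k$. This $e_k$ is sos by Lemma
\ref{lem:strict}. Since $\rho=|r|^2$, \eqref{eq:geom} shows that $f$ is sos.
\end{proof}

\begin{Remark}
Lemma \ref{lem:strict} and Step 3 work in any number of variables. The dimension
matters because eliminating $w$ leaves a single variable. The exceptional values
of $z$ are then isolated, so that one can go around them in Lemma
\ref{lem:local} and interpolate at them in Step 2.
\end{Remark}

\section{Existence of tight wavelet frames}\label{sec:frames}

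We now obtain \cite[Theorem 4.1]{CPSS}. The polynomials $q_j$ below are those of
Lai and St\"ockler \cite[Theorem 3.4]{LS}, and we include the short
verification.

\begin{Theorem}\label{th:main}
Let $M\in\Z^{2\times2}$ be nonsingular. If $p\in A$ satisfies $p(\bone)=1$ and
the sub-QMF condition \eqref{eq:subQMF}, then the UEP identities \eqref{eq:UEP}
hold for some $N\in\N$ and $q_1,\dots,q_N\in A$.
\end{Theorem}

\begin{proof}
The left-hand side $f$ of \eqref{eq:subQMF} is $G$-invariant. Hence
$f=\tilde f(\bz^{\mu_1},\bz^{\mu_2})$, where $\tilde f\in A$ and $\mu_1,\mu_2$
are the columns of $M$. The map $\bz\mapsto(\bz^{\mu_1},\bz^{\mu_2})$ sends
$\T^2$ onto $\T^2$, so $\tilde f\ge0$. Theorem \ref{th:sos}, applied to
$\tilde f$, gives $f=\sum_{j=1}^s|h_j|^2$ with $G$-invariant $h_j\in A$.

For $u\in A$ let $[u]$ be the row vector $(u^\sigma)_{\sigma\in G}$. Put $P=[p]$
and $Q=I_m-P^*P$, so that \eqref{eq:UEP} reads $\sum_j[q_j]^*[q_j]=Q$. From
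$PP^*=1-f$ we get
$$
 Q=Q^2+fP^*P.
$$
Let $\gamma_1,\dots,\gamma_m$ represent $\Z^2/M\Z^2$, and let
$b_k=m^{-1/2}\bz^{\gamma_k}$. By the orthogonality of characters,
$\sum_k[b_k]^*[b_k]=I_m$. Define
$$
 q_k=b_k-p\sum_{\sigma\in G}b_k^\sigma p^{\sigma*}\quad(1\le k\le m),\qquad
 q_{m+j}=h_jp\quad(1\le j\le s).
$$
The sum over $\sigma$ is $G$-invariant and equals $[b_k]P^*$. Thus
$[q_k]=[b_k]Q$ and $[q_{m+j}]=h_jP$, and with $N=m+s$ we arrive at
\[
 \sum_{j=1}^N[q_j]^*[q_j]=Q^2+fP^*P=Q.\qedhere
\]
\end{proof}

The normalization $p(\bone)=1$ was not used. Together with \eqref{eq:UEP} it
gives $q_j(\bone)=0$, so each frame generator has a vanishing moment. Like
\cite[Theorem 4.1]{CPSS}, the theorem makes no claim about the size of $N$ or
the degrees of the $q_j$.

We close with an example that explains the choice of roots in Lemma
\ref{lem:local}.

\begin{Example}
Let $M=2I_2$ and $p=\frac18(1+z)(1+w)(1+zw)$, the mask of the piecewise linear
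box spline on the three-directional mesh. Here
$$
 \tilde f=\frac1{16}\Bigl(|1-z|^2+|1-w|^2+|1-zw|^2\Bigr),
$$
whose only zero on $\T^2$ is $\bone$. For $z=e^{it}$ and small $t$, the two
roots of $\tilde f(z,\cdot)$ are
$$
 \lambda_\pm(t)=\exp\Bigl(\frac{-i\pm\sqrt3}2\,t+O(t^2)\Bigr).
$$
Each of them crosses $\T$ as the real parameter $t$ passes through $0$. The
usual rule of spectral factorization, which takes the root outside the unit
disc, switches branches there and does not give an analytic factor. Lemma
\ref{lem:local} keeps one branch on both sides. For this mask a representation
of the shape \eqref{eq:geom} can be read off from the parallelogram law,
$$
 \tilde f=\frac18\,\Bigl|w-\frac{1+z^{-1}}2\Bigr|^2+\frac3{32}\,|1-z|^2.
$$
It leads to $N=4+2=6$ generators, the number found in \cite{LS}.
\end{Example}

\end{document}
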